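\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\title{Initial Distribution Spread: The optimum for finite ensembles and imperfect models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The spread of an initial ensemble can be chosen to minimise the logarithmic score of the resulting density forecasts. Machete and Moroz argued that this choice recovers the spread $\delta$ of the observational noise when noise dominates model error. We find the optimum of their full procedure, with $M$ members, fitted kernels and a fitted blend with climatology, for a class of hyperbolic attractors. At long lead times, almost up to the predictability horizon, the score depends on the spread only through the mean logarithmic distance from an effective initial error to the nearest member. The optimal spread solves an explicit equation and increases strictly with $M$. Its square tends to $\delta^2$ plus an explicit model error term, for Gaussian and non-Gaussian noise alike. When Gaussian noise dominates, the optimum is $s_M\delta$, where $s_M<1$ is the same for every system in the class and $1-s_M\sim(\log2)(\log M)/M$. In that case it is also strictly better to perturb the initial state than to add dynamical noise.
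\end{abstract}
{\bf Keywords}: density forecast; ensemble size; logarithmic score; model error

\section{Introduction}
The state of a chaotic system is never observed exactly, and the model used to predict it is never exactly right. A forecaster therefore runs the model from several perturbed copies of the observation. These form an {\it initial ensemble}, and the standard deviation of the perturbations is the {\it initial distribution spread}. Br\"ocker and Smith~\cite{BS} turn such an ensemble into a density by placing a kernel on each member and blending the result with the long-run distribution, or {\it climatology}. The density can then be judged by the logarithmic score, also called {\it Ignorance}~\cite{Good,RS02}.

Machete and Moroz~\cite{MM} proposed choosing the spread to minimise this score. Their main finding was that the best spread is close to the noise spread $\delta$ whenever noise dominates model error. In their experiments this depended little on the lead time, the ensemble size or the noise distribution. Their explanation assumes a Gaussian forecast, equal variances for the perfect and imperfect forecasts, and errors that grow exactly like $e^{\lambda t}$. It leaves out the finite ensemble, the kernels and the blend, and it does not quantify the effect of model error.

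Du and Smith~\cite{DS} used the same score to estimate model parameters, and Higgins, Du and Smith~\cite{HDS} tuned the spread numerically for several imperfect models. The closest exact results concern ensembles summarised by a single Gaussian. Siegert, Ferro and Stephenson~\cite{SFS} found the finite-ensemble bias of the score in that case and showed that it rewards too large a spread. Leutbecher and Baran~\cite{LB} treated the multivariate case. As~\cite{SFS} points out, this theory does not apply to kernel dressing. Brolly~\cite{Br} has analysed proper scores at leads so long that the initial state is forgotten.

Here we analyse the procedure of~\cite{MM} itself. Theorem~\ref{th:score} gives its optimised score with an error that tends to zero. Theorem~\ref{th:gauss} proves the noise diagnosis and supplies the correction that a finite ensemble needs, which has the opposite sign to the bias in~\cite{SFS}. Theorem~\ref{th:general} drops the requirement that noise dominate model error. The quantity that emerges is a mean logarithmic nearest-neighbour distance. Such quantities are familiar from entropy estimation~\cite{KL,DF} and quantisation~\cite{GL}, and Roulston and Smith~\cite{RS03} used the best member to build kernels. To our knowledge, neither the reduction of the score to this quantity nor the resulting law for the spread has appeared before.

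The system and model are described in \S~\ref{sec:fore} and the score in \S~\ref{sec:scor}. In \S~\ref{sec:init} we state the results for the perfect and imperfect model scenarios and then prove them. Their scope is discussed in \S~\ref{sec:disc}, and \S~\ref{sec:con} concludes. The appendix proves a local limit theorem that we need.

\section{Forecasting}\label{sec:fore}
Throughout, $c,C>0$ and $\kappa\in(0,1)$ are constants that may change from line to line.

\subsection{The System}
Let $F$ be a $C^2$ diffeomorphism of an open subset of $\mathbb{R}^m$ onto its image. Suppose that it has a mixing hyperbolic attractor $A$, with natural (Sinai--Ruelle--Bowen) measure $\varrho$. The true state $x$ is drawn from $\varrho$, and $x_k=F^k(x)$. We forecast $g(x_t)$, where $g$ is a scalar $C^2$ function and $t$ is the lead time. We make three assumptions.

\medskip\noindent
(A1) {\it One direction grows fastest.} On $A$ there is an invariant H\"older splitting $\mathbb{R}^m=E_1\oplus E_2$ with $\dim E_1=1$, $\|DF^k|_{E_1}\|\ge c\kappa^{-k}$ and $\|DF^k|_{E_2}\|\le C\kappa^k\|DF^k|_{E_1}\|$.

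\medskip
Let $\ell(x)$ be a unit normal to $E_2(x)$, and let $u(x)\in E_1(x)$ satisfy $\ell\cdot u=1$. Define the growth factor $J_k=J_k(x)$ by $DF^k(x)u(x)=J_ku(x_k)$. Then
\begin{equation}\label{eq:rank}
DF^k(x)=J_k\,u(x_k)\ell(x)^{\top}+O(\kappa^k|J_k|),
\end{equation}
and $\lambda=\E\log|J_1|$ is the maximal Lyapunov exponent.

\medskip\noindent
(A2) {\it Growth rates do not lie on a lattice.} There are no $a\in\mathbb{R}$ and $c>0$ such that $\log|J_n(x)|\in na+c\mathbb{Z}$ whenever $F^n(x)=x\in A$.

\medskip\noindent
(A3) {\it The observable sees the growth.} The function $b=\nabla g\cdot u$ satisfies $\varrho(|b|\le y)\le Cy^c$ for $y>0$.

\medskip
Assumption (A1) is automatic when there is one unstable direction. Assumption (A2) holds as soon as three fixed points of some $F^n$ give two rationally independent differences of $\log|J_n|$. For example, all three hold for a solenoid in $\mathbb{R}^3$ over a generic smooth perturbation of the doubling map, with $g$ the cosine of the angle.

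We code $x$ by its symbols $(\omega_i)_{i\in\mathbb{Z}}$ in a Markov partition~\cite{Bow}. Fixing the sign of $\ell$ on each small cylinder makes $\ell$, $u$, $b$ and $J_1$ H\"older functions of the symbols.

\subsection{Imperfect Forecasts}
We observe $x+\delta\xi$, and the verification is $V=g(x_t)+\delta\xi'$. The $m+1$ components of $(\xi,\xi')$ are independent, with mean zero, unit variance and bounded densities. Unequal noise levels, as in~\cite{MM}, reduce to this case by rescaling the coordinates.

The model is $F+\varepsilon\Psi$, where $\Psi$ is $C^1$ and $\varepsilon$ measures model error. Away from $A$, the maps may be extended in any measurable way. For $j=1,\dots,M$, the $j$th member is
\[
y_{j,0}=x+\delta\xi+\sigma Z_{j,0},\qquad
y_{j,k}=(F+\varepsilon\Psi)(y_{j,k-1})+\gamma Z_{j,k},\qquad Y_j=g(y_{j,t}).
\]
The $Z_{j,k}$ are standard Gaussian vectors, and $x,\xi,\xi',Z_{j,k}$ are independent. Thus $\sigma$ is the initial distribution spread and $\gamma$ is the spread of any dynamical noise added to the model.

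\section{Scoring Density Forecasts}\label{sec:scor}
Let $\phi$ be the standard Gaussian density. As in~\cite{BS,MM}, the forecast is
\[
f(y)=\frac{\alpha}{Mh}\sum_{j=1}^M\phi\Big(\frac{y-Y_j-\mu}{h}\Big)+(1-\alpha)\rho(y).
\]
The climatology $\rho$ may be any fixed bounded density with $-\log\rho(y)\le C(1+y^2)$, such as a Gaussian kernel estimate from past data. The blend $\alpha$, width $h$ and offset $\mu$ are refitted for each spread and lead time. The score of a pair of spreads is therefore
\[
I_t(\sigma,\gamma)=\inf_{\alpha\in[0,1],\ h>0,\ \mu\in\mathbb{R}}\E[-\log f(V)].
\]

Fix $\eta\in(0,1/2)$, as small as we please, and put $\bar\sigma_t=\exp(-\lambda t-t^{1/2+\eta})$. We let $t\to\infty$ with $M$ fixed and
\begin{equation}\label{eq:range}
\exp(-t^{1/\eta})\le\delta\le\bar\sigma_t/t,\qquad 0\le\varepsilon\le\delta/\eta,\qquad 0\le\sigma,\gamma\le\bar\sigma_t.
\end{equation}
In terms of the predictability horizon $t_*=\lambda^{-1}\log(1/\delta)$, this allows every lead time from $(\lambda t_*)^\eta$ to $t_*-O(t_*^{1/2+\eta})$. The bound on the spreads keeps the ensemble from saturating before time $t$.

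\section{Initial Distribution Spread}\label{sec:init}
Every source of error can be referred back to time zero. Define
\[
w(x)=\sum_{k\ge1}\frac{\ell(x_k)\cdot\Psi(x_{k-1})}{J_k},\qquad
P_j=\sigma\,\ell(x)\cdot Z_{j,0}+\gamma\sum_{k\ge1}\frac{\ell(x_k)\cdot Z_{j,k}}{J_k}.
\]
To first order, an initial displacement $-\varepsilon w\,u$ cancels the fastest growing effect of model error. This is the shadowing displacement known from structural stability (see~\cite{Ru}). We call
\[
W=\delta\,\ell(x)\cdot\xi+\varepsilon w(x)
\]
the {\it effective initial error}, and we set
\[
Q_M(\sigma,\gamma)=\E\log\min_{j\le M}|W+P_j|,\qquad \Delta=\max(\delta,\sigma,\gamma).
\]

\begin{theorem}\label{th:score}
Assume (A1)--(A3). Uniformly over~\eqref{eq:range},
\begin{equation}\label{eq:main}
I_t(\sigma,\gamma)=c_t(\delta)+Q_M(\sigma,\gamma)+o\big(1+\log(\Delta/\delta)\big).
\end{equation}
The number $c_t(\delta)$, given in~\eqref{eq:ct}, does not depend on $\sigma$, $\gamma$, $M$, the model error or the shape of the noise distribution.

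Suppose that $\varepsilon/\delta\to\varepsilon_0$ and that $(\sigma_t,\gamma_t)$ minimises $I_t$ over $[0,\bar\sigma_t]^2$ to within $o(1)$. Then $(\sigma_t,\gamma_t)/\delta$ is bounded, and each of its limit points minimises $Q_M$ for $(\delta,\varepsilon)=(1,\varepsilon_0)$. The same holds if both minimisations are restricted to $\gamma=0$, or to $\sigma=0$.
\end{theorem}

Since $Q_M$ does not involve $t$, the limiting optimum is the same at all the lead times considered. It remains to minimise $Q_M$. Below, $N_0,N_1,\dots$ are standard Gaussian variables, independent of each other and of $W$.

\subsection{Perfect Model Scenario}
The next result covers a perfect model and, more generally, any model whose error is small compared with the noise.

\begin{theorem}\label{th:gauss}
For $M\ge2$, the function $q_M(s)=\E\log\min_{1\le j\le M}|N_0+sN_j|$ has a unique minimiser $s_M$ on $[0,\infty)$. These numbers satisfy $0<s_2<s_3<\dots<1$ and
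\begin{equation}\label{eq:rate}
s_M=1-(\log2+o(1))\frac{\log M}{M}\qquad(M\to\infty).
\end{equation}
If $\xi$ is Gaussian and $\varepsilon/\delta\to0$ in Theorem~\ref{th:score}, then
\[
\sigma_t/\delta\to s_M\qquad\mbox{and}\qquad\gamma_t/\delta\to0.
\]
Moreover, the best score with dynamical noise alone exceeds the best score with initial perturbations alone by an amount that has a positive limit.
\end{theorem}

Hence $\sigma_t/s_M$ recovers the noise spread for every ensemble size $M\ge2$, whereas $\sigma_t$ itself underestimates it. The last assertion was observed numerically in~\cite{MM}.

\subsection{Imperfect Model Scenario}
We now allow general noise, and model error of any fixed size relative to it. We take $\gamma=0$, so that $Q_M(\sigma,0)=\E\log\min_{1\le j\le M}|W+\sigma N_j|$. Write $T(y)=\tanh(y)/y$, with $T(0)=1$.

\begin{theorem}\label{th:general}
Fix $\delta>0$ and $\varepsilon\ge0$. For each $M\ge2$, the function $Q_M(\cdot,0)$ has a minimiser. Any minimiser $\sigma_M$ is positive and solves
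\begin{equation}\label{eq:fix}
\sigma^2=\E\Big[W^2\,T\Big(\frac{|W|\min_{1\le j\le M}|W+\sigma N_j|}{\sigma^2}\Big)\Big].
\end{equation}
However the minimisers are chosen, $\sigma_2<\sigma_3<\cdots$ and
\begin{equation}\label{eq:limit}
\lim_{M\to\infty}\sigma_M^2=\delta^2+\varepsilon^2\int w^2\,\ud\varrho.
\end{equation}
\end{theorem}

For large ensembles, then, the noise matters only through its variance. Equation~\eqref{eq:limit} also says what it means for noise to dominate: the limiting spread is $\delta(1+o(1))$ if and only if $\varepsilon^2\int w^2\ud\varrho=o(\delta^2)$.

\subsection{Theoretical Considerations}
The idea behind Theorem~\ref{th:score} is as follows. Growth factors vary over many orders of magnitude, yet one kernel width has to serve all forecasts. Most forecasts lie well inside a single kernel, and a few miss completely and fall back on climatology. The spread matters only in the borderline cases, which the nearest member decides.

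\subsubsection{Error Growth}
Put
\[
X=\log|J_t|-\lambda t,\qquad G(a)=\Prob(X\le a),\qquad D=\log(1/\Delta)-\lambda t.
\]
Then $\Delta|J_t|=e^{X-D}$ and $t^{1/2+\eta}\le D\le t^{1/\eta}$. We call $a$ {\it moderate} if $a=O(\sqrt{t\log t})$, and we call a probability {\it negligible} if it is $O(\exp(-t^c))$. Let $n=\lfloor t^{1/4}\rfloor$, and let $\mathcal{G}$ be generated by the symbols $\omega_i$ with $|i|\le n$ or $i\ge t-n$.

\begin{lemma}\label{le:llt}
We have $\Prob(|X|\ge a)\le Ce^{-ca^2/t}$ for $a>0$. There is $v>0$ such that, with $p(a)=(2\pi v^2t)^{-1/2}e^{-a^2/(2v^2t)}$,
\[
\Prob(a<X\le a+y\mid\mathcal{G})=\big(y+o(1+y)\big)\,p(a),
\]
uniformly in moderate $a$, in $0\le y\le t^{1/4}$ and in the conditioning.
\end{lemma}

The proof is in the appendix. For moderate $a$ we have $p(a)\ge t^{-C}$, so negligible probabilities are $o(p(a))$. Also $p(a+y)\sim p(a)$ for $y=O(t^{1/4})$.

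Let $e_j=Y_j-V$ and $U_j=b(x_t)(W+P_j)/\Delta$. By the invariance of $\varrho$,
\begin{equation}\label{eq:q}
q:=\E\log\min_j|U_j|=\E\log|b|+Q_M(\sigma,\gamma)-\log\Delta.
\end{equation}
Given $x$, the variable $(W+P_j)/\Delta$ has a uniformly bounded second moment. It also has a uniformly bounded density, because one of $\delta,\sigma,\gamma$ equals $\Delta$. With (A3), this shows that $\log|U_j|$ has uniformly exponential tails. In particular $q=O(1)$.

\begin{lemma}\label{le:lin}
Outside an event of negligible probability,
\[
\Big|\frac{e_j}{\Delta J_t}-U_j\Big|\le e^{-\sqrt t}\qquad\mbox{and}\qquad\log|e_j|=X-D+B_j+O(1/t).
\]
Here $B_j$ is determined by $\mathcal{G}$ and the noise variables, $|B_j|\le t^{1/8}$, and $\E\big|B_j-\log|U_j|\big|\to0$.
\end{lemma}

\begin{proof}
Put $\Xi=\exp(t^{1/8})$. By Chebyshev's inequality and Lemma~\ref{le:llt}, we may assume that $|\xi|$, $|\xi'|$ and all $|Z_{j,k}|$ with $k\le t$ are at most $\Xi$, and that $|X|\le D/4$. The displacement $\boldsymbol{d}_k=y_{j,k}-x_k$, while small, obeys
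\[
\boldsymbol{d}_k=DF(x_{k-1})\boldsymbol{d}_{k-1}+\varepsilon\Psi(x_{k-1})+\gamma Z_{j,k}+O(|\boldsymbol{d}_{k-1}|^2+\varepsilon|\boldsymbol{d}_{k-1}|).
\]
For $i\le k$, (A1) gives $\|DF^{k-i}(x_i)\|\le C|J_k/J_i|$ and $|J_i|\le C\kappa^{k-i}|J_k|$. So the solution $\boldsymbol{d}^0_k$ of the recursion without its remainder has norm at most $C_1\Delta\Xi|J_k|$. If $|\boldsymbol{d}_i|\le2C_1\Delta\Xi|J_i|$ for all $i<k$, then
\[
|\boldsymbol{d}_k-\boldsymbol{d}_k^0|\le C\sum_{i<k}\Big|\frac{J_k}{J_{i+1}}\Big|(\Delta\Xi J_i)^2\le C(\Delta\Xi J_k)^2.
\]
Since $\Delta\Xi|J_t|\le\Xi e^{-3D/4}\to0$, induction gives this bound for all $k\le t$.

By~\eqref{eq:rank}, $\boldsymbol{d}_t^0$ equals $J_tu(x_t)(W+P_j)$, with both series stopped at $k=t$, up to an error $O(t\kappa^t\Delta\Xi|J_t|)$. The omitted tails of the series have $L^2$ norm $O(\kappa^t\Delta)$, and $\delta|\xi'|\le C\kappa^t\Delta\Xi|J_t|$. Expanding $g$ at $x_t$ now proves the first claim.

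Next, replace the symbol sequence by a reference sequence that agrees with it within distance $n$ of the indices $0$ and $t$, and that depends only on those symbols. Let $\tilde U_j$ be the resulting value of $U_j$. By H\"older continuity, $\ell(x)$ and $b(x_t)$ change by $O(e^{-cn})$, and the $k$th coefficient of each series changes by $O(\kappa^ke^{-cn})$ for $k\le n/2$. The later coefficients are $O(\kappa^k)$. Hence $\|\tilde U_j-U_j\|_2=O(e^{-cn})$.

Let $B_j$ be $\log|\tilde U_j|$ clipped to $[-t^{1/8},t^{1/8}]$. The exponential tails of $\log|U_j|$ give $B_j=\log|U_j|+O(1/t)$ outside an event of negligible probability. They also give the convergence in mean.
\end{proof}

Write $d(\mu)=\min_j|e_j+\mu|$ and $\psi(y)=(1-y^2)_+$.

\begin{lemma}\label{le:est}
Let $r=e^{a-D}$.
\begin{enumerate}
\item[(i)] For moderate $a$, $\ \E\psi(d(0)/r)=G(a)-(q+\frac12+o(1))\,p(a)$.
\item[(ii)] For moderate $a$, $\ \E[\,|e_j|/r;\ |e_j|\le3r\,]=O(p(a))$.
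\item[(iii)] Uniformly over intervals of length $2$, the probability that $\log|e_j|$ lies in the interval is $o(1)$.
\item[(iv)] Uniformly in $\mu$, $\Prob(d(\mu)\le r)$ is at most $Cr/\delta$, and it is negligible if $r\le e^{-3D/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\mathcal{E}$ be an independent unit exponential variable, so that $\psi(y)=\Prob(\log y+\mathcal{E}/2\le0)$. Put $B=\min_jB_j+\mathcal{E}/2$. By Lemma~\ref{le:lin}, $\E\psi(d(0)/r)$ lies between the two values $\Prob(X\le a-B\pm C/t)$, up to negligible terms. We may assume $\mathcal{E}\le t^{1/8}$. Condition on $\mathcal{G}$, $\mathcal{E}$ and the noise variables. By Lemma~\ref{le:llt}, both conditional probabilities equal
\[
\Prob(X\le a\mid\mathcal{G})-\big(B+o(1+|B|)\big)p(a).
\]
Now average, using $\E B=q+\frac12+o(1)$ and $\E|B|=O(1)$.

(ii) The same conditioning shows that $\log(|e_j|/r)\in(-k-1,-k]$ has probability $O(p(a))$ for $-2\le k\le t^{1/8}$. Sum with weights $e^{-k}$. The remaining part is negligible.

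(iii) Under the same conditioning, $X$ is confined to an interval of length $3$. The part of it with $|X|\le\sqrt{t\log t}$ has probability $O(t^{-1/2})$, and $\Prob(|X|>\sqrt{t\log t})\to0$.

(iv) The first bound holds because $\xi'$ is independent of the other variables and has a bounded density. For the second, we may assume $|X|\le D/4$ and $|b(x_t)|\ge\exp(-t^{1/8})$. By Lemma~\ref{le:lin}, $|e_j+\mu|\le r$ then confines $U_j$ to an interval of length $O(e^{-\sqrt t})$ determined by $x$ and $\mu$. Given $x$, the density of $U_j$ is at most $C/|b(x_t)|$.
\end{proof}

\subsubsection{The Optimised Score}
\begin{proof}[Proof of Theorem~\ref{th:score}]
Let $\Lambda(D)=\max_a(D-a)G(a)$, with maximiser $a_*$. Taking $a$ to be a large multiple of $\sqrt{t\log t}$, the tail bound of Lemma~\ref{le:llt} gives $\Lambda(D)\ge D-O(\sqrt{t\log t})$. This bounds $a_*$ above by $O(\sqrt{t\log t})$, and the tail bound gives the matching bound below. So $a_*$ is moderate, and
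\begin{equation}\label{eq:astar}
1-G(a_*)=O(\sqrt{t\log t}/D)=o(1/\log t).
\end{equation}
We shall prove that
\begin{equation}\label{eq:goal}
-I_t=\Gamma+o(1),\qquad\Gamma:=\Lambda(D)+\tfrac12\log\frac{D}{\pi e}-q.
\end{equation}

Write $H=-\log(h\sqrt{2\pi})$. The largest kernel at $V$ has logarithm $H-d(\mu)^2/2h^2$. Let $\Theta$ be the positive part of this number. For $H>0$, put $r=h\sqrt{2H}$ and $a=D+\log r$. Then
\begin{equation}\label{eq:H}
\Theta=H\,\psi(d(\mu)/r),\qquad H=D-a+\tfrac12\log(H/\pi).
\end{equation}
Fix $\zeta>0$. For moderate $a$, Lemma~\ref{le:llt} gives
\begin{equation}\label{eq:shift}
G(a-q-\tfrac12\pm\zeta)=G(a)-(q+\tfrac12\mp\zeta+o(1))\,p(a).
\end{equation}

{\it Step 1: the value $\Gamma$ is attained.} Take $\mu=0$ and $\alpha=1-1/t$. Choose $h$ so that $a=a_*+q+\frac12+\zeta$, using the solution $H\sim D$ of~\eqref{eq:H}. Lemma~\ref{le:est}(i), together with \eqref{eq:shift}, \eqref{eq:H} and \eqref{eq:astar}, gives
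\[
\E\Theta\ge H\,G(a_*)=\Gamma-\zeta+o(1).
\]
If every $|e_j|\le h/t$, then $\log f(V)\ge H-o(1)\ge\Theta-o(1)$. In all cases, keeping the larger of the nearest kernel and the climatology gives
\[
\log f(V)\ge\Theta-C(\log t+\delta^2\xi'^2).
\]
By Lemma~\ref{le:lin}, the probability that some $|e_j|>h/t$ is at most $\Prob(X>a_*-2t^{1/8})$ plus a negligible term. This is $o(1/\log t)$, by~\eqref{eq:astar} and Lemma~\ref{le:llt}. Hence $-I_t\ge\Gamma-\zeta+o(1)$.

{\it Step 2: locating any competitor.} For the reverse inequality it suffices to consider parameters with $\E\log f(V)\ge\Gamma$. Since $f(V)\le e^\Theta+C$,
\begin{equation}\label{eq:up}
\log f(V)\le\Theta+Ce^{-\Theta}.
\end{equation}
Therefore $H\ge\E\Theta\ge D-O(\sqrt{t\log t})$.

Suppose that $H\ge2D$, so that $r\le e^{-3H/4}\le e^{-3D/2}$. We use $\E\Theta\le H\,\Prob(d(\mu)<r)$ and Lemma~\ref{le:est}(iv). If $H\le2t^{1/\eta}$, the probability is negligible and $\E\Theta=o(1)$. Otherwise $\delta\ge e^{-H/2}$ and $\E\Theta\le CHe^{-H/4}=o(1)$. Both cases are impossible. Thus $H<2D$, and
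\[
\Prob(d(\mu)<r)\ge\E\Theta/H\ge1/3.
\]
If $|\mu|\ge2r$, this event puts some $|e_j|$ between $|\mu|/2$ and $3|\mu|/2$, contrary to Lemma~\ref{le:est}(iii). So $|\mu|<2r$, and $\Prob(d(0)<3r)\ge1/3$. Lemmas~\ref{le:llt} and~\ref{le:lin} then give $a\ge-C\sqrt t$, while~\eqref{eq:H} gives $a\le C\sqrt{t\log t}$. Hence $a$ is moderate and $H\sim D$. It follows that $\E\Theta/H\to1$, and therefore $\E e^{-\Theta}\to0$.

{\it Step 3: the offset does not help.} Put $\nu=|\mu|/r$. On the event $d(\mu)<r$, the member $j$ that attains $d(\mu)$ has $|e_j|\le3r$, and
\[
\psi(d(\mu)/r)=1-(e_j+\mu)^2/r^2\le\psi(d(0)/r)-\nu^2+2\nu|e_j|/r.
\]
Off this event $\psi(d(\mu)/r)=0$. By Lemma~\ref{le:est}(ii),
\[
\E\psi(d(\mu)/r)-\E\psi(d(0)/r)\le-\nu^2/3+C\nu p(a)\le Cp(a)^2=o(p(a)).
\]
With $a'=a-q-\frac12+\zeta$, Lemma~\ref{le:est}(i), \eqref{eq:shift} and \eqref{eq:H} now give
\[
\E\Theta\le H\,G(a')=(D-a')G(a')+\big[\tfrac12\log(H/\pi)-q-\tfrac12+\zeta\big]G(a').
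\]
The bracket is positive for large $t$, so the right side is at most $\Gamma+\zeta+o(1)$. By~\eqref{eq:up}, the same bound holds for $\E\log f(V)$. As $\zeta$ was arbitrary, \eqref{eq:goal} follows.

{\it Step 4: dependence on the spreads.} By~\eqref{eq:q} and~\eqref{eq:goal},
\[
I_t=\lambda t+\E\log|b|+C_t(D)+Q_M+o(1),\qquad C_t(D)=D-\Lambda(D)+\tfrac12\log\frac{\pi e}{D}.
\]
Let $D_0=\log(1/\delta)-\lambda t=D+\log(\Delta/\delta)$. The definition of $\Lambda$ gives
\[
(D_0-D)G(a_*)\le\Lambda(D_0)-\Lambda(D)\le D_0-D.
\]
So $C_t(D)=C_t(D_0)+o(D_0-D)$ by~\eqref{eq:astar}. This proves~\eqref{eq:main}, with
\begin{equation}\label{eq:ct}
c_t(\delta)=\lambda t+\E\log|b|+C_t\big(\log(1/\delta)-\lambda t\big).
\end{equation}

Finally, $Q_M=\log\Delta+O(1)$. Comparison with $\sigma=\gamma=0$ shows that $\Delta/\delta$ is bounded at any near-minimiser. The function $Q_M-\log\delta$ depends only on $(\sigma,\gamma,\varepsilon)/\delta$. It is continuous, because the exponential tails give uniform integrability. Since $\bar\sigma_t/\delta\to\infty$, every fixed value of $(\sigma,\gamma)/\delta$ is eventually available for comparison. The claim about limit points follows.
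\end{proof}

\subsubsection{The Optimal Spread}
\begin{proof}[Proof of Theorem~\ref{th:general}]
Write $Q_M(\sigma)=Q_M(\sigma,0)$. Let $R_z=\min_{1\le j\le M}|z+N_j|$, $L(z)=\E\log R_z$ and $\pi_z(y)=\int_{z-y}^{z+y}\phi$. Then $\Prob(R_z>y)=(1-\pi_z(y))^M$, and
\[
L(z)=\int_0^\infty\big[(1-\pi_z(y))^M-\boldsymbol{1}_{y<1}\big]\frac{\ud y}{y},\qquad
\partial_z\pi_z(y)=-\tanh(zy)\,\partial_y\pi_z(y).
\]
Differentiating gives $L'(z)=z\,\E T(zR_z)$. Now $Q_M(\sigma)=\log\sigma+\E L(W/\sigma)$ for $\sigma>0$. Since $|L'(z)|\le|z|$ and $\E W^2<\infty$, we may differentiate under the expectation:
\begin{equation}\label{eq:der}
\sigma Q_M'(\sigma)=1-\E\big[z^2T(zR_z)\big],\qquad z=W/\sigma.
\end{equation}
As $T\le1$, the continuous function $Q_M$ is increasing for $\sigma^2>\E W^2$. It therefore has a minimiser, and every minimiser has $\sigma^2\le\E W^2$.

To exclude $\sigma=0$, let $\vartheta(y)=\E\log\min_j|1+yN_j|$. Always $\vartheta(y)\le\log(1+|y|)$. As $y\to0$,
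\[
\vartheta(y)\le\E\min_j|1+yN_j|-1=-|y|\,\E\max_jN_j+o(|y|).
\]
Since $M\ge2$, it follows that $\vartheta(y)\le-c|y|$ for $|y|\le c$. Hence
\[
\frac{Q_M(\sigma)-Q_M(0)}{\sigma}\le-c\,\E\Big[\frac1{|W|};\,|W|\ge\frac\sigma c\Big]+\frac1\sigma\E\Big[\log\Big(1+\frac{\sigma}{|W|}\Big);\,|W|<\frac\sigma c\Big].
\]
As $\sigma\to0$, the first term tends to $-c\,\E|W|^{-1}\in[-\infty,0)$. The second is bounded, because $W$ has a bounded density, and it tends to zero if $\E|W|^{-1}<\infty$. The sum is eventually negative in either case. So $\sigma_M>0$, and \eqref{eq:der} gives~\eqref{eq:fix}.

An extra member never increases $R_z$, and reduces it with positive probability. Since $T$ is even and strictly decreasing on $[0,\infty)$, \eqref{eq:der} gives $Q_{M+1}'<Q_M'$. If $\sigma_{M+1}<\sigma_M$, then
\[
Q_{M+1}(\sigma_M)-Q_{M+1}(\sigma_{M+1})<Q_M(\sigma_M)-Q_M(\sigma_{M+1})\le0,
\]
which is impossible. Equality is also impossible, since the two derivatives cannot vanish together.

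Thus $\sigma_M$ increases to a positive limit. The sequence $(N_j)$ is almost surely dense, so the argument of $T$ in~\eqref{eq:fix} tends to zero. By dominated convergence, $\sigma_M^2\to\E W^2=\delta^2+\varepsilon^2\int w^2\ud\varrho$.
\end{proof}

\subsubsection{Gaussian Noise}
\begin{proof}[Proof of Theorem~\ref{th:gauss}]
Theorem~\ref{th:general}, with $W$ standard Gaussian, shows that minimisers exist, are positive and increase strictly to $1$. We may write $R_z=\pi_z^{-1}(U_0)$, where $U_0$ is the least of $M$ independent uniform variables. Then $\partial_zR_z=\tanh(zR_z)$.

{\it Uniqueness.} For $z>0$, let $K(z)=zL'(z)=z^2\,\E T$, where $T$ and $S=\cosh^{-2}$ are evaluated at $zR_z$. We show that $K-1$ changes sign exactly once. Since $yT'(y)=S(y)-T(y)$,
\[
K'(z)=z\big(\E[T+S]-z^2\,\E[T(T-S)]\big).
\]
We use the known Wilker-type inequality $T+S\ge2T^2$, which follows from
\[
y\sinh y\cosh y+y^2-2\sinh^2y=\sum_{k\ge3}\Big(\frac k2-1\Big)\frac{(2y)^{2k}}{(2k)!}.
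\]
Together with $\E[T^3]\ge\E[T^2]\,\E T$, it gives $\E[T(T-S)]\le2\E[T^2](1-\E T)$. So wherever $K(z)=1$,
\[
K'(z)\ge2z\,\E[T^2]\,(2-z^2),
\]
which is positive for $z<\sqrt2$.

For $z\ge\sqrt2$, we use that $K$ is at least its value for $M=1$, namely
\[
2z\phi(z)\int_0^\infty\frac{\sinh zy}{y}\,e^{-y^2/2}\ud y=ze^{-z^2/2}\int_0^ze^{y^2/2}\ud y.
\]
This exceeds $1$. Indeed, $\int_0^ze^{y^2/2}\ud y-e^{z^2/2}/z$ is increasing, and at $\sqrt2$ it exceeds $\sqrt2\,(1+\frac13+\frac1{10}-\frac e2)>0$.

As $K(0)=0$, there is thus a point $z_0$ with $K<1$ before it and $K>1$ after it. We finish with the usual single-crossing argument. By~\eqref{eq:der}, $q_M'(s)$ has the sign of
\[
\int_0^\infty(1-K(z))\,e^{-s^2(z^2-z_0^2)/2}\,\ud z,
\]
which is strictly increasing in $s$. So $q_M$ has only one positive critical point.

{\it The rate.} Put $s=s_M$, $k(z)=1-\E T(zR_z)$ and $\tau=M\int_z^\infty\phi$. Equation~\eqref{eq:fix} becomes
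\begin{equation}\label{eq:tau}
1-s^2=\frac{2s^3}{M}\int_0^{M/2}z^2e^{(1-s^2)z^2/2}\,k(z)\,\ud\tau.
\end{equation}
We also have
\begin{equation}\label{eq:U0}
U_0=2\phi(z)\int_0^{R_z}\cosh(zy)\,e^{-y^2/2}\ud y\ge c\,\phi(z)\min\Big(R_z,\frac1{1+z}\Big).
\end{equation}
Since $\tau/M\le C\phi(z)/(1+z)$, this gives $\min(1,zR_z)\le CMU_0/\tau$. Now $1-T(y)\le\min(1,y^2)$ and $\E(MU_0)^2\le2$, so $k(z)\le C\min(1,\tau^{-2})$. Also $e^{z^2/2}\le M/\tau$. For large $M$ we have $1-s^2\le1/2$, and \eqref{eq:tau} then gives $1-s^2=O(M^{-1/2}\log M)$. Hence $M^{1-s^2}\to1$. The integrand of~\eqref{eq:tau}, divided by $2\log M$, is therefore bounded by the integrable function
\[
C(1+|\log\tau|)(1+\tau^{-1/2})\min(1,\tau^{-2}).
\]

Fix $\tau$ and let $M\to\infty$. Then $z^2\sim2\log M$, $M\phi(z)/z\to\tau$, and $MU_0$ converges in law to a unit exponential variable $\mathcal{E}$. Moreover $R_z\to0$ in probability, since $M\pi_z(y)\to\infty$ for each $y>0$. By~\eqref{eq:U0}, $\sinh(zR_z)$ converges in law to $\mathcal{E}/2\tau$. Dominated convergence and the substitution $\tau=\mathcal{E}/(2\sinh y)$ give
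\[
\frac{M(1-s^2)}{2\log M}\to\int_0^\infty\Big(\frac{\cosh y}{\sinh^2y}-\frac1{y\sinh y}\Big)\ud y=\int_0^\infty\Big(\frac1y-\frac1{\sinh y}\Big)\frac{\ud y}{y}.
\]
The two integrals agree because the integrands differ by the derivative of $1/y-1/\sinh y$, which vanishes at both ends. The last integrand equals $2\sum_{i\ge1}(-1)^{i-1}/(y^2+i^2\pi^2)$, so the integral is $\sum_{i\ge1}(-1)^{i-1}/i=\log2$. This proves~\eqref{eq:rate}.

{\it Dynamical noise.} Take $(\delta,\varepsilon)=(1,0)$. Given $x$, the variable $W$ is standard Gaussian, and the $P_j$ are independent Gaussians with variance $\sigma^2+\gamma^2\beta(x)$, where $\beta=\sum_{k\ge1}J_k^{-2}$. So
\[
Q_M(\sigma,\gamma)=\E\,q_M\Big(\sqrt{\sigma^2+\gamma^2\beta(x)}\Big)\ge q_M(s_M),
\]
with equality only if $\sigma^2+\gamma^2\beta=s_M^2$ almost surely. Now $J_1(x)^2\beta(x)=1+\beta(x_1)$. If $\beta$ were almost surely constant, the continuous function $|J_1|$ would be constant on $A$, contrary to (A2). Hence $(s_M,0)$ is the only minimiser. The minimum over $\sigma=0$ is attained, so it is strictly larger. Theorem~\ref{th:score} completes the proof.
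\end{proof}

\section{Discussion}\label{sec:disc}
The proof identifies a different cause for the dip in the score from the one proposed in~\cite{MM}. Suppose that errors were Gaussian and grew exactly like $e^{\lambda t}$, and take $\alpha=1$. A single fitted kernel would then reproduce the error distribution exactly. Since the score is proper, no positive spread could improve on $\sigma=0$. Perturbations help here because growth varies between forecasts, and the members adapt to that variation while a fixed kernel cannot.

The results have limits. They concern uniformly hyperbolic maps, so they do not formally cover the Moore--Spiegel flow or the circuit studied in~\cite{MM}. They describe the expected score, as obtained from an unlimited archive, over the range~\eqref{eq:range}. Short lead times and noise-free data lie outside that range. The limit $t\to\infty$ is taken before $M\to\infty$, and no rate in $t$ is given. We have made no numerical tests of how soon the asymptotic regime is reached.

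\section{Conclusions}\label{sec:con}
For the systems considered, minimising Ignorance over the initial spread is asymptotically equivalent to minimising the mean logarithmic distance to the nearest member. The optimal spread grows with the ensemble size towards $(\delta^2+\varepsilon^2\int w^2\ud\varrho)^{1/2}$. The rule $\sigma=\delta$ of Machete and Moroz is the limiting case of many members and small model error. When Gaussian noise dominates, division by $s_M$ makes their diagnosis asymptotically exact for every ensemble of at least two members.

\appendix
\section{Distribution of Growth Factors}
We prove Lemma~\ref{le:llt} by the transfer operator method of~\cite{GH}, combined with Cram\'er's exponential tilting.

The coding is H\"older and boundedly finite-to-one. It represents $\varrho$ by a Gibbs measure on a mixing subshift of finite type~\cite{Bow}. The function $\log|J_1|-\lambda$ differs by a H\"older coboundary from a H\"older function $\chi$ of $(\omega_0,\omega_1,\dots)$~\cite[Lemma~1.6]{Bow}. The coboundary adds to $X$ a bounded term that is uniformly within $o(1)$ of a $\mathcal{G}$-measurable one. We may therefore take $X$ to be the sum of $t$ consecutive values of $\chi$.

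Let $\mathcal{L}$ be the normalised transfer operator, so that $\mathcal{L}\varphi$ is the conditional mean of $\varphi$ given the shifted sequence. On H\"older functions, put $\mathcal{L}_z\varphi=\mathcal{L}(e^{z\chi}\varphi)$. We use two standard facts~\cite[Chapters~2 and~4]{PP}.
\begin{enumerate}
\item[(a)] For small complex $z$, $\mathcal{L}_z^N=e^{NP(z)}\Pi_z+O(\kappa^N)$. Here $P$ and $\Pi_z$ are analytic, $\Pi_0\varphi=\E\varphi$ and $P(z)=v^2z^2/2+O(z^3)$. Moreover $v>0$ unless $\chi$ is a coboundary.
\item[(b)] For real $\tau\ne0$, $\mathcal{L}_{i\tau}$ has spectral radius less than $1$, unless $\tau\chi$ is cohomologous to a constant plus a function with values in $2\pi\mathbb{Z}$.
\end{enumerate}
Summing over periodic orbits shows that (A2) excludes both exceptions. By continuity and compactness, $\|\mathcal{L}_{\theta+i\tau}^N\|\le C\kappa^N$ when $\tau$ ranges over a compact set not containing zero and the real number $\theta$ is small enough.

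By (a), $\E e^{\theta X}\le Ce^{Ct\theta^2}$ for small real $\theta$. Since $|X|\le Ct$, Markov's inequality gives the tail bound.

For the local estimate, let $N=t-2n-1$ and $\omega'=(\omega_{n+1},\omega_{n+2},\dots)$. Given the word $(\omega_{-n},\dots,\omega_n)$, the sequence $\omega'$ has a density $\varphi_0$ relative to its unconditional law. The first $n+1$ terms of $X$ add up to a constant of size $O(n)$ plus a function $\varphi_1(\omega')$. By the Gibbs property and bounded distortion, $\varphi_0$ and $\varphi_1$ have H\"older norms bounded independently of $n$ and of the word. The last $n$ terms of $X$ depend only on $\omega''=(\omega_{t-n},\omega_{t-n+1},\dots)$. Thus $X=X'+X_0$, where $X_0=O(n)$ is $\mathcal{G}$-measurable and
\[
\Phi(z):=\E[e^{zX'}\mid\mathcal{G}]=\frac{\mathcal{L}_z^N(\varphi_0e^{z\varphi_1})(\omega'')}{\mathcal{L}^N\varphi_0(\omega'')}.
\]
For small $z$, (a) gives $\Phi(z)=e^{NP(z)}(1+O(|z|+\kappa^N))+O(\kappa^N)$.

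Given a moderate $a$, put $a'=a-X_0$ and solve $NP'(\theta)=a'$. Then $\theta=O(\sqrt{(\log t)/t})$ and $\Phi(\theta)\sim e^{NP(\theta)}\ge1$. Tilt the conditional law by $e^{\theta X'}/\Phi(\theta)$. Under the tilted law, $X'-a'$ has characteristic function
\[
\hat\Phi(\tau)=e^{-i\tau a'}\Phi(\theta+i\tau)/\Phi(\theta).
\]
Taylor expansion of $P$ gives $\hat\Phi(\tau/\sqrt N)\to e^{-v^2\tau^2/2}$. With (b), it also gives $|\hat\Phi(\tau)|\le Ce^{-cN\tau^2}+C\kappa^N$ on each bounded interval. By Fourier inversion,
\[
\sqrt{2\pi v^2N}\ \E_\theta\,\varphi(X'-a')\to\int\varphi
\]
for every continuous integrable $\varphi$ whose Fourier transform has compact support. The same then holds for indicators of bounded intervals~\cite[Theorem~10.7]{Bre}. Undoing the tilt, for $0\le y\le1$,
\[
\Prob(a<X\le a+y\mid\mathcal{G})=\frac{e^{NP(\theta)-\theta a'}}{\sqrt{2\pi v^2N}}\,(y+o(1)).
\]
Finally,
\[
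NP(\theta)-\theta a'=-\frac{a'^2}{2v^2N}+O\Big(\frac{|a'|^3}{N^2}\Big)=-\frac{a^2}{2v^2t}+o(1).
\]
The argument applies along any sequence of choices of $a$, $y$ and the conditioning, so the estimate is uniform. Windows of length up to $t^{1/4}$ follow by adding windows of length at most one, since $p(a+y)\sim p(a)$ over that range. \qed
\end{document}
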